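\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}{Example}[section]

\title{Dictionary Order and the Limits of Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Chambers and Turansick that the largest identified random utility model on $n$ alternatives has $(n-2)2^{n-1}+2$ preferences. We write down a model of this size and sort its preferences as words in a dictionary. Each word after the first is the earliest member of an event whose probability is a difference of two choice probabilities. Two distinct distributions are therefore told apart at the last word on which they disagree. The proof uses no M\"obius inversion, graph theory or duality, and quotes no earlier result on stochastic choice.
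\end{abstract}

\section{Introduction}

Random utility explains choice frequencies by a distribution over preferences. With four or more alternatives, different distributions can generate the same frequencies. An analyst who wants to recover the distribution may respond by allowing only some preferences. \citet{CT} determine how many she can keep: with $n$ alternatives, the answer is $(n-2)2^{n-1}+2$.

That she can keep no more is a count of equations and unknowns. The substance of the theorem is that the count is attained. Earlier arguments either transform the data into flows on a graph, or analyze all linear relations among choice probabilities. Our goal is to show that neither step is needed. We name a model of the right size and check the definition of identification directly. The only statistic we use is the demand that one alternative gains when another is withdrawn from a menu.

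Section~\ref{model} fixes notation. Section~\ref{main} contains the theorem and its entire proof. Section~\ref{sufficient} draws a sufficient condition for identification from the same argument. Section~\ref{lit} compares the proof with earlier ones and records what it owes to them.

\section{Model and Preliminaries}\label{model}

The setting is that of \citet{CT}. Let $X_n=\{1,\dots,n\}$ with $n\geq 1$. A \emph{menu} is a nonempty subset of $X_n$, and a \emph{preference} $\succ$ is a linear order on $X_n$. For $x\in A\subseteq X_n$, let $p_\succ(x,A)$ equal $1$ if $x$ is the $\succ$-best element of $A$, and $0$ otherwise. A distribution $\nu$ over preferences generates the choice probabilities
\[
p_\nu(x,A)=\sum_{\succ}\nu(\succ)\,p_\succ(x,A),
\]
which sum to one within each menu.

\begin{dfn}
A \textbf{model} is a nonempty set $M$ of preferences, and $\Delta(M)$ is the set of distributions supported in $M$. The model is \textbf{identified} if $p_\nu\neq p_{\nu'}$ whenever $\nu,\nu'\in\Delta(M)$ are distinct.
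\end{dfn}

We write a preference as a word, best alternative first, so that $231$ means $2\succ3\succ1$. Words are sorted in \textbf{dictionary order}: at the first position where two words differ, the earlier word has the smaller letter. The terms ``smaller,'' ``increasing'' and ``$\max$'' always refer to the numerical labels, never to a preference.

\section{The Size of Identified Models}\label{main}

\begin{thm}[\citealp{CT}]\label{bound}
For every $n\geq1$, the largest identified model on $X_n$ has exactly $(n-2)2^{n-1}+2$ preferences.
\end{thm}

The idea of the proof is already visible with three alternatives.

\begin{ex}[Three Alternatives]\label{three}
Each difference on the left is the probability of the event on the right.
\[
\begin{array}{l@{\qquad}l}
p_\nu(2,\{2\})-p_\nu(2,\{2,3\}) & \{\mathbf{132},312,321\}\\
p_\nu(1,\{1,3\})-p_\nu(1,\{1,2,3\}) & \{\mathbf{213}\}\\
p_\nu(1,\{1\})-p_\nu(1,\{1,3\}) & \{\mathbf{231},312,321\}\\
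p_\nu(1,\{1,2\})-p_\nu(1,\{1,2,3\}) & \{\mathbf{312}\}\\
p_\nu(2,\{1,2\})-p_\nu(2,\{1,2,3\}) & \{\mathbf{321}\}
\end{array}
\]
Every word other than $123$ is the earliest member of one of the events. Reading from the bottom up therefore gives five weights, and $123$ carries what remains.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let
\[
D=\{(x,S): x\in S\subseteq X_n,\ x\neq\max S\}.
\]
There are $n2^{n-1}$ pairs with $x\in S$, and $D$ omits one for each of the $2^n-1$ menus. Thus the number in the theorem is $|D|+1$.

\medskip\noindent\emph{The upper bound.} If $|M|>|D|+1$, the $|D|+1$ equations
\begin{equation}\label{system}
\sum_{\succ\in M}c(\succ)=0,\qquad \sum_{\succ\in M}c(\succ)\,p_\succ(x,S)=0\quad\text{for all }(x,S)\in D
\end{equation}
have a nonzero solution $c$. Let $\nu$ be uniform on $M$. For small $\varepsilon>0$, $\nu'=\nu+\varepsilon c$ is another element of $\Delta(M)$. Now $p_\nu$ and $p_{\nu'}$ agree on $D$, and hence everywhere, because both sum to one within each menu. So $M$ is not identified.

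\medskip\noindent\emph{A model of size $|D|+1$.} Let $M^*$ consist of $12\cdots n$ and, for each $(x,S)\in D$, the word
\[
\succ_{x,S}\;=\;(S\setminus\{x\}\text{ in increasing order})\quad x\quad(X_n\setminus S\text{ in increasing order}).
\]
In this word, $x$ is the first letter smaller than its predecessor, and $S$ is the set of letters up to and including $x$. So these words differ from each other and from $12\cdots n$, and $|M^*|=|D|+1$.

\medskip\noindent\emph{This model is identified.} For $(x,S)\in D$, put $y=\max S$ and $A=(X_n\setminus S)\cup\{x\}$. Let $E(x,S)$ be the set of preferences that rank $y$ above $x$, and rank $x$ above everything outside $S$. These are the preferences that choose $x$ from $A$ but not from $A\cup\{y\}$, so
\begin{equation}\label{difference}
\nu(E(x,S))=p_\nu(x,A)-p_\nu(x,A\cup\{y\}).
\end{equation}
The earliest word in $E(x,S)$ is $\succ_{x,S}$, as we see by always writing the smallest letter allowed. Until $y$ is written, only letters of $S\setminus\{x\}$ are allowed. As $y$ is the largest of these, all of them are written, in increasing order. Then only $x$ is allowed, and the remaining letters follow in increasing order.

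Now take distinct $\nu,\nu'\in\Delta(M^*)$, and consider the last word on which they disagree. Both sum to one, so they disagree on at least two words, and the last is not $12\cdots n$. It is therefore some $\succ_{x,S}$. All other words in $E(x,S)$ come later, so $\nu$ and $\nu'$ agree on them. Hence $\nu(E(x,S))\neq\nu'(E(x,S))$, and $p_\nu\neq p_{\nu'}$ by \eqref{difference}.
\end{proof}

\begin{ex}[Four Alternatives]
When $n=4$, $M^*$ contains $18$ of the $24$ preferences. It omits $2143$, $3142$, $3241$, $4132$, $4231$ and $4321$. The first omission rules out the example of \citet{Fishburn}, in which an even mixture of $1234$ and $2143$ generates the same choices as an even mixture of $1243$ and $2134$.
\end{ex}

A \emph{random choice rule} $p$ assigns to each menu $A$ a distribution $p(\cdot,A)$ on $A$. \citet{Saito} and \citet{DY} show that every such rule is a signed mixture of preferences. Here that fact comes as a consequence, with an explicit support. The proofs of this corollary and of the two propositions in the next section are in the appendix.

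\begin{cor}\label{signed}
For every random choice rule $p$, there are unique real weights $c(\succ)$, $\succ\in M^*$, that sum to one and satisfy $p=\sum_{\succ\in M^*}c(\succ)\,p_\succ$.
\end{cor}

\section{A Sufficient Condition for Identification}\label{sufficient}

The order of the letters after $x$ in $\succ_{x,S}$ can be changed freely. This leads to a condition that can be checked by inspection.

\begin{dfn}
The \textbf{opening} of a word is its initial segment up to and including the first letter that is smaller than its predecessor. The opening of $12\cdots n$ is the whole word.
\end{dfn}

For instance, $25314$ and $25341$ both have opening $253$.

\begin{prop}\label{openings}
A model whose preferences have distinct openings is identified. Every such model is contained in an identified model of size $(n-2)2^{n-1}+2$.
\end{prop}

\subsection{Relationship to Edge Decomposability}

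For $x\in A$, let $L(x,A)$ be the set of preferences under which the alternatives above $x$ are exactly those outside $A$. \citet{CT} call $M$ \emph{edge decomposable} if every nonempty $N\subseteq M$ meets some $L(x,A)$ in exactly one preference. They use two graph algorithms to show that an edge decomposable model can attain the bound in Theorem~\ref{bound}. Applied to $M^*$, the next result gives this as well.

\begin{prop}\label{edge}
A model whose preferences have distinct openings is edge decomposable.
\end{prop}

\section{Related Literature}\label{lit}

A model is identified exactly when its vectors $p_\succ$ are affinely independent. Theorem~\ref{bound} is thus equivalent to the statement that the convex hull of all the $p_\succ$ has dimension $(n-2)2^{n-1}+1$. Two strands of the literature prove it in one form or the other.

The first strand is graphical. Following \citet{BM} and \citet{Falmagne}, it replaces choice probabilities by their M\"obius inverse, which \citet{Fiorini} interprets as a flow on the lattice of menus. \citet{DS} obtain the dimension in their study of the resulting flow polytope. \citet{CT} add an edge to the graph, show that preferences span its circuit space, and apply the formula for the cyclomatic number. Our model is indebted to their Section~4, which builds one preference for each edge outside a spanning tree. Indeed, $M^*$ is a possible output of that construction when the tree consists of increasing words. What we add is the observation that, for this choice, the two-term difference \eqref{difference} does the work of the full M\"obius inverse, so that the inversion, the graph and the algorithms can all be dropped. Equation~\eqref{difference} itself is the familiar reason that random utility satisfies regularity \citep{BM}. Proving independence by exhibiting distinct leading terms is also a standard device.

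The second strand works with linear relations among choice probabilities. It contains the shortest earlier route we know, that of \citet{CNS}, which subsumes parts of \citet{Saito}. They show, by induction on the size of menus, that a linear functional taking the same value at every $p_\succ$ has constant coefficients within each menu. From this dual statement they derive the affine hull of the $p_\succ$, and then its dimension. To reach Theorem~\ref{bound}, one extracts an affine basis and translates affine independence into identification. Our upper bound is the same parameter count, which also appears in Corollary~3.1 of \citet{CT}. For the lower bound, we replace that chain of steps by a comparison of two distributions on a single event, and obtain an explicit model along the way.

Other proofs are longer. \citet{DY} derive the spanning property from an extension of the Ford--Fulkerson theorem. \citet{MS}, in preparation for their result on best--worst choice, compute the dimension by filtering a function space by menu size and studying orthogonal complements. Their test functions also use rankings built from monotone blocks. They mention a further proof by matrix ranks in a separate manuscript, which we have not seen.

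\appendix

\section{Omitted Proofs}

\subsection{Proof of Corollary~\ref{signed}}
\begin{proof}
For $M=M^*$, the system \eqref{system} is square. As in the proof of the upper bound, a nonzero solution would contradict the identification of $M^*$. Hence there is a unique $c$ with $\sum_{\succ\in M^*}c(\succ)=1$ and $\sum_{\succ\in M^*}c(\succ)\,p_\succ=p$ on $D$. Both sides of the last equality sum to one within each menu, so it holds everywhere.
\end{proof}

\subsection{Proof of Proposition~\ref{openings}}
\begin{proof}
Apart from $12\cdots n$, an opening is an increasing word followed by a letter smaller than the last letter of that word. So the possible openings are exactly those of the $|D|+1$ words in $M^*$. The words that share the opening of $\succ_{x,S}$ are consecutive in dictionary order, and all lie in $E(x,S)$. They include its earliest word $\succ_{x,S}$, so they precede all its other words. Thus, if the preferences in $M$ have distinct openings and $\succ\in M$ shares the opening of $\succ_{x,S}$, then
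\begin{equation}\label{earliest}
\succ\text{ is the earliest word in }M\cap E(x,S).
\end{equation}
Given distinct $\nu,\nu'\in\Delta(M)$, let $\succ$ be the last word on which they disagree. As before, it is not $12\cdots n$, so \eqref{earliest} holds for some $(x,S)\in D$. Then $\nu(E(x,S))\neq\nu'(E(x,S))$, and $p_\nu\neq p_{\nu'}$ by \eqref{difference}. For the second claim, add to $M$ one word for each missing opening.
\end{proof}

\subsection{Proof of Proposition~\ref{edge}}
\begin{proof}
Let $N$ be a nonempty subset of such a model, and let $\succ$ be its last word. If this word is $12\cdots n$, then $N=\{\succ\}\subseteq L(1,X_n)$. Otherwise it shares the opening of some $\succ_{x,S}$, and $N\cap E(x,S)=\{\succ\}$ by \eqref{earliest}. With $A=(X_n\setminus S)\cup\{x\}$, we have $\succ\in L(x,A)\subseteq E(x,S)$. So $N\cap L(x,A)=\{\succ\}$.
\end{proof}

\end{document}
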